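\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}

\title{A short proof of the return probability estimate for random walks
on nilpotent groups driven by powers of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Saloff-Coste and Zheng.
On a nilpotent group generated by $s_1,\dots,s_k$, consider the random walk
that picks an index $i$ and jumps by $s_i^p$ with probability proportional to
$(1+|p|)^{-1-\alpha_i}$. The theorem says that, if the $s_i$ with
$\alpha_i<2$ generate a subgroup of finite index, the probability of return at
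time $n$ is comparable to $n^{-D}$ for an explicit $D$. We obtain both bounds
by induction along one central series with cyclic factors. The upper bound
uses Fourier series in a single central variable. The lower bound uses a
weighted word length for which commutator collection reduces to the inequality
$(1+\epsilon)^{L/\epsilon}\le \exp(L)$.
\end{abstract}

\section{Introduction}

On a finitely generated nilpotent group, the lower central series governs both
volume growth and simple random walk. Balls grow polynomially, with a degree
$d$ computed from that series by Bass \cite{Bass} and Guivarc'h \cite{Gui}, and
a theorem of Varopoulos says that the probability of return at time $2n$ has
order $n^{-d/2}$. See \cite{VSCC}.

When the walk can make long jumps along each generator, with a tail that
depends on the generator, the lower central series must be replaced by a
weighted one. This was discovered by Saloff-Coste and Zheng \cite{SCZ}, who
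computed the resulting exponent. The purpose of this note is to prove their
theorem from first principles.

\subsection{The measures $\mu_{S,a}$}

Let $G$ be a nilpotent group with identity $e$ and generating tuple
$S=(s_1,\dots,s_k)$. Torsion and repetitions are allowed. For
$\alpha\in(0,\infty)$, let $\nu_\alpha$ be the probability measure on
$\mathbb Z$ proportional to $(1+|p|)^{-1-\alpha}$. Let $\nu_\infty$ be uniform
on $\{-1,0,1\}$. For $a=(\alpha_1,\dots,\alpha_k)\in(0,\infty]^k$, set
$$\mu=\mu_{S,a}=\frac1k\sum_{i=1}^k\sum_{p\in\mathbb Z}
\nu_{\alpha_i}(p)\,\delta_{s_i^p}.$$
This measure is symmetric and $\mu(e)>0$. Its convolution powers are denoted by
$\mu^{(n)}$.

\subsection{Weights and the exponent $D$}

Put $\tilde\alpha_i=\min\{\alpha_i,2\}$ and $w_i=1/\tilde\alpha_i$. Each letter
$s_i^{\pm1}$ is a \emph{formal commutator} of length $1$ and weight $w_i$. If
$c',c''$ are formal commutators then so is $[c',c'']$, and lengths and weights
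add. We write $w(c)$ for the weight of $c$. We evaluate $c$ in $G$ by the rule
$[x,y]=x^{-1}y^{-1}xy$, and denote its value by $c$ as well.

\begin{defin}[{\cite[Section 1.4]{SCZ}}]
For $u>0$, let $G_{\ge u}$ and $G_{>u}$ be the subgroups generated by the formal
commutators of weight at least $u$ and greater than $u$, respectively. Set
$$D=\sum_{u>0}u\;\mathrm{rank}(G_{\ge u}/G_{>u}),$$
where rank means torsion free rank.
\end{defin}

The quotients are abelian and only finitely many are non-trivial (see Lemma
\ref{lem-series}). In \cite{SCZ}, they are written
$G^{\mathfrak w}_j/G^{\mathfrak w}_{j+1}$ and $D$ is written $D(S,\mathfrak w)$.

\begin{exa}
Let $G$ be the Heisenberg group generated by $X,Y$, with $Z=[X,Y]$, and take
$S=(X,Y,Z^5)$. If $w_3\le w_1+w_2$ then $D=2(w_1+w_2)$. If $w_3>w_1+w_2$, the
quotient at $u=w_1+w_2$ is $\mathbb Z/5\mathbb Z$ and $D=w_1+w_2+w_3$.
\end{exa}

\subsection{The main result}

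Let $G_a$ be the subgroup generated by $\{s_i:\alpha_i<2\}$.

\begin{theo}\label{th-main}
Let $G,S,a$ be as above. Assume that $G_a$ has finite index in $G$ or, more
generally, that
\begin{equation}\label{hyp}
\mbox{each $s_i$ with $\alpha_i=2$ has a positive power in $G_a$.}
\end{equation}
Then there is a constant $C$ such that
$$\forall\,n\ge1,\qquad C^{-1}n^{-D}\le\mu_{S,a}^{(n)}(e)\le Cn^{-D}.$$
\end{theo}

The finite index case is the main result of \cite{SCZ} (Theorems 1.2 and 1.8;
we follow the numbering of the arXiv version).

\begin{rem}
Condition (\ref{hyp}) also holds when no $\alpha_i$ equals $2$. That case was
conjectured in \cite[Remark 4.7]{SCZ} and is covered by \cite{CKSWZ}. Without
(\ref{hyp}) the upper bound remains true, but logarithmic corrections can
appear, already on $\mathbb Z$. They are studied in \cite{SCZ,CKSWZ} and are not
treated here.
\end{rem}

\subsection{Earlier proofs and the present one}

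In \cite{SCZ}, the upper bound is derived from a pseudo-Poincar\'e inequality, a
volume estimate and a Nash inequality. The lower bound is much longer. It rests
on an approximate coordinate theorem \cite[Theorem 2.10]{SCZ}, proved by
commutator collection in free nilpotent groups. It continues with a comparison
to radial measures, the stability theorem of \cite{PSC} and the estimates for
jump processes of \cite{BGK}. Chen, Kumagai, Saloff-Coste, Wang and Zheng
\cite{CKSWZ} treat more general measures and groups, and replace the comparison
by a test function. Theirs is the simplest treatment known to us. It still takes
the coordinate and volume theorems from \cite{SCZ}, as does the recent work
\cite{SCZhang}.

None of these results is used below. Two observations replace them.
\begin{itemize}
\item Charge $r^{-w(c)}$ for each occurrence of a commutator $c$ in a word.
Conjugation by $c$ then multiplies the total cost by at most $1+r^{-w(c)}$. A word
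of cost $L$ contains at most $Lr^{w(c)}$ copies of $c$, so collecting all of them
multiplies the cost by at most $\exp(L)$. This gives the volume of one ball
directly in $G$, and that is all the lower bound needs.
\item Suppose that a commutator $c$ acts by the scalar $e^{\ii\theta}$ in a unitary
representation, and that heavier commutators act trivially. Then the walk has a
spectral gap at least of order $|\theta|^{1/w(c)}$ in that representation. Integrating over
$\theta$ shows that each infinite factor of the series contributes $n^{-w(c)}$ to
the upper bound. No volume estimate or Nash inequality is involved.
\end{itemize}

We have not seen the theorem proved in this way, but the ingredients have clear
precedents. Collection with counting of commutators goes back to
\cite{Bass,Tits}, and versions with unequal weights are in \cite{SCZ,Toi}. Lemma
\ref{lem-subst} is the classical multilinearity of commutators, also used in
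\cite{Bass,SCZ}. Lemma \ref{lem-PP} is an easy case of \cite[Lemma 4.4]{SCZ}. The
test function method is standard \cite{CG}, and was applied to these walks in
\cite[Section 4]{CKSWZ}. Fourier analysis along the center is a familiar tool for
walks on Heisenberg and unipotent groups \cite{BVZ,Bre,DH}. On finite nilpotent
groups, spectral gaps are bounded by means of commutator words in \cite{SCW}, and
layer by layer along a central series in \cite{HHS}.

\subsection{Some background on random walks}

If $\phi$ is a symmetric probability measure on a countable group, then
$\|\phi^{(n)}\|_2$ and $\|\phi^{(n)}\|_\infty$ are non-increasing in $n$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{basic}
\|\phi^{(2n)}\|_\infty=\phi^{(2n)}(e)=\|\phi^{(n)}\|_2^2 .
\end{equation}
For a unitary representation $\rho$ of $G$, the operator
$P_\rho=\sum_g\mu(g)\rho(g)$ is a self-adjoint contraction. Its Dirichlet form is
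$$\mathcal E_\rho(f)=\langle(I-P_\rho)f,f\rangle
=\frac12\sum_{g\in G}\mu(g)\,\|\rho(g)f-f\|^2 .$$
Apart from these facts and the basic properties of nilpotent and abelian groups,
we use only Parseval's identity and the spectral theorem. Unless stated otherwise,
constants depend only on $G,S,a$, and $C$ may change from line to line.

\section{A cyclic series and weighted norms}

This section introduces the series along which both inductions run. It also states
the two facts about commutators that we need. Their proofs are in Section
\ref{sec-proofs}.

\subsection{The series $H_j$}

Fix $\ell\ge1$ such that $G$ has class at most $\ell$. Formal commutators of length
greater than $\ell$ then have value $e$. List \emph{all} formal commutators of length
at most $\ell$ as $c_1,\dots,c_m$, in such a way that their weights $v_j=w(c_j)$
satisfy $v_1\le\dots\le v_m$. We call $c_j$ and $c_j^{-1}$ the \emph{symbols} of index
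$j$ and weight $v_j$. Since $[x,y]^{-1}=[y,x]$, every symbol has the value of a formal
commutator of the same weight. Hence, for any symbols $x,y$,
\begin{equation}\label{closed}
\mbox{$[y,x]$ equals $e$ or a symbol of weight $w(x)+w(y)$.}
\end{equation}

\begin{defin}
Set $H_j=\langle c_j,\dots,c_m\rangle$, so that
$$G=H_1\supseteq H_2\supseteq\dots\supseteq H_{m+1}=\{e\}.$$
Let $J$ be the set of those $j\le m$ for which $H_{j+1}$ has infinite index in $H_j$.
\end{defin}

\begin{lem}\label{lem-series}
The subgroups $H_j$, $G_{\ge u}$ and $G_{>u}$ are normal in $G$. The group
$H_j/H_{j+1}$ is generated by the image of $c_j$ and is central in $G/H_{j+1}$.
Moreover,
$$D=\sum_{j\in J}v_j.$$
\end{lem}
\begin{proof}
For any $j$ and any symbol $x$, we have $x^{-1}c_jx=c_j[c_j,x]$, and
$[c_j,x]\in H_{j+1}$ by (\ref{closed}). As the symbols form a symmetric generating set,
this proves the assertions about $H_j$. Each of $G_{\ge u}$, $G_{>u}$ is a term of the
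series $(H_j)$. Their quotient is abelian by (\ref{closed}), and it is filtered by the
cyclic groups $H_j/H_{j+1}$ with $v_j=u$. By additivity of the rank, it has rank
$\#\{j\in J:v_j=u\}$.
\end{proof}

Let $c$ be a formal commutator and let $q=(q_1,\dots,q_k)$ be a tuple of positive
integers. Write $c(q)$ for the element of $G$ obtained by replacing each letter
$s_i^{\pm1}$ of $c$ with $s_i^{\pm q_i}$. Write $N(c,q)$ for the product of the $q_i$
over the letters of $c$, counted with multiplicity.

\begin{lem}[Substitution]\label{lem-subst}
We have $c(q)=c^{N(c,q)}$ modulo $G_{>w(c)}$.
\end{lem}

\subsection{Weighted norms}

\begin{defin}
Fix $r\ge1$. A symbol of index $j$ has \emph{cost} $r^{-v_j}$, and the cost of a word
is the sum of the costs of its symbols. For $g\in H_j$, let $|g|_{j,r}$ be the least cost
of a word that represents $g$ and uses only symbols of index at least $j$. The empty word
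has cost $0$. Set $|g|_r=|g|_{1,r}$.
\end{defin}

Each $|\cdot|_{j,r}$ is subadditive on $H_j$ and invariant under inversion.

\begin{lem}[Collection]\label{lem-collect}
Let $j\le m$, and let $g\in H_j$ satisfy $|g|_{j,r}\le L$. Then $g=c_j^p\,h$ with
$p\in\mathbb Z$, $h\in H_{j+1}$ and
$$|p|\le Lr^{v_j},\qquad |h|_{j+1,r}\le L\exp(L).$$
\end{lem}

\section{Volume estimates}

We now count the elements of $B_j(L)=\{g\in H_j:|g|_{j,r}\le L\}$. The radius $L$ stays
bounded, and the large parameter is $r$.

\begin{theo}\label{th-vol}
For each $L>0$ there is a constant $C_L$ such that, for all $r\ge1$,
$$\#B_1(L)\le C_L\,r^D\qquad\mbox{and}\qquad \#B_1(m)\ge r^D.$$
\end{theo}
\begin{proof}
Set $L'=L\exp(L)$. For $j\in J$, Lemma \ref{lem-collect} gives
$$\#B_j(L)\le(2L+1)\,r^{v_j}\,\#B_{j+1}(L').$$
For $j\notin J$, fix $b\ge1$ with $c_j^b\in H_{j+1}$, and write $c_j^b$ as a word of some
length $K$ in symbols of index greater than $j$. Neither $b$ nor $K$ depends on $r$. These
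symbols have weight at least $v_j$, so $|c_j^b|_{j+1,r}\le Kr^{-v_j}$. In Lemma
\ref{lem-collect}, write $p=p_0+bp_1$ with $0\le p_0<b$ and $|p_1|\le|p|$. Then
$g=c_j^{p_0}\,(c_j^b)^{p_1}h$ and $|(c_j^b)^{p_1}h|_{j+1,r}\le KL+L'$. Hence
$$\#B_j(L)\le b\;\#B_{j+1}(KL+L').$$
Apply these inequalities for $j=1,\dots,m$ in turn. The successive radii do not depend on
$r$, and $H_{m+1}=\{e\}$. The upper bound follows from Lemma \ref{lem-series}.

For the lower bound, consider the products $\prod_{j\in J}c_j^{p_j}$, taken in increasing
order of $j$, with integers $0\le p_j\le r^{v_j}$. There are at least $r^D$ choices of
exponents, and all the products lie in $B_1(m)$. Suppose that two different choices $(p_j)$
and $(p_j')$ give the same product, and let $j$ be the first index where they differ.
Cancelling the earlier factors gives $c_j^{p_j-p'_j}\in H_{j+1}$, which contradicts $j\in J$.
\end{proof}

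\section{Random walk upper bound}

In this section $a\in(0,\infty]^k$ is arbitrary. We bound the norm of $P_\rho$ in the
representations attached to one factor $H_j/H_{j+1}$, and then pass from $G/H_j$ to
$G/H_{j+1}$.

\subsection{A spectral gap}

\begin{lem}\label{lem-PP}
For every unitary representation $\rho$, vector $f$, index $i$ and integer $n\ge1$,
$$\|\rho(s_i^{\pm n})f-f\|^2\le C\,n^{\tilde\alpha_i}\,\mathcal E_\rho(f).$$
\end{lem}
\begin{proof}
Put $\nu=\nu_{\alpha_i}$ and $d(p)=\|\rho(s_i^p)f-f\|$. The function $d$ is even and
subadditive, and $\sum_p\nu(p)d(p)^2\le2k\,\mathcal E_\rho(f)$. If $\alpha_i\ge2$, it is
enough to use $d(n)\le n\,d(1)$. If $\alpha_i<2$, average the inequality
$d(n)^2\le2d(p)^2+2d(n-p)^2$ over $0\le p\le n$. As $\nu(p)\ge\nu(n)$ in this range,
$$d(n)^2\le\frac4{n+1}\sum_{p=0}^nd(p)^2\le\frac{8k\,\mathcal E_\rho(f)}{(n+1)\nu(n)}
\le Cn^{\alpha_i}\mathcal E_\rho(f).\qedhere$$
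\end{proof}

\begin{lem}\label{lem-gap}
There is $\epsilon>0$ with the following property. If a unitary representation $\rho$ is
trivial on $H_{j+1}$ and $\rho(c_j)=e^{\ii\theta}I$ with $0<|\theta|\le\pi$, then
$$\|P_\rho\|\le1-\epsilon|\theta|^{1/v_j}.$$
\end{lem}
\begin{proof}
Set $t=(\pi/|\theta|)^{1/v_j}\ge1$, $q_i=\lfloor t^{w_i}\rfloor$ and $N=N(c_j,q)$. Since
$t^{w_i}/2\le q_i\le t^{w_i}$, we have $2^{-\ell}\pi\le N|\theta|\le\pi$. Therefore
$|e^{\ii N\theta}-1|\ge2^{1-\ell}$. Lemma \ref{lem-subst} and the inclusion
$G_{>v_j}\subseteq H_{j+1}$ give $\rho(c_j(q))=e^{\ii N\theta}I$.

Expanding the brackets writes $c_j(q)$ as a product of at most $4^\ell$ elements
$s_i^{\pm q_i}$, and $q_i^{\tilde\alpha_i}\le t$. By the triangle inequality and Lemma
\ref{lem-PP}, every unit vector $f$ satisfies
$$2^{1-\ell}\le\|\rho(c_j(q))f-f\|\le4^\ell\,\big(Ct\,\mathcal E_\rho(f)\big)^{1/2}.$$
Thus $\langle P_\rho f,f\rangle\le1-\epsilon|\theta|^{1/v_j}$ for some $\epsilon>0$. We
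also have $\langle P_\rho f,f\rangle\ge-1+2\mu(e)$. To conclude, decrease $\epsilon$ so that
$\epsilon\pi^{1/v_j}\le2\mu(e)$ for all $j$.
\end{proof}

\subsection{Induction along the series}

\begin{theo}\label{th-up}
For any $a\in(0,\infty]^k$, we have $\mu^{(n)}(e)\le Cn^{-D}$ for all $n\ge1$.
\end{theo}
\begin{proof}
Let $\mu_j$ be the image of $\mu$ in $G/H_j$, and set
$U_j(n)=\|\mu_j^{(n)}\|_2^2=\mu^{(2n)}(H_j)$. Then $U_1=1$ and
$U_{j+1}(2n)\le U_{j+1}(n)\le U_j(n)$ for every $j$. We claim that
\begin{equation}\label{step}
\forall\,j\in J,\;\forall\,n\ge1,\qquad U_{j+1}(2n)\le Cn^{-v_j}\,U_j(n).
\end{equation}
Together with Lemma \ref{lem-series}, these inequalities give $U_{m+1}(2^mn)\le Cn^{-D}$. By
(\ref{basic}), the left-hand side equals $\|\mu^{(2^{m+1}n)}\|_\infty$. The theorem follows
because $\|\mu^{(n)}\|_\infty$ is non-increasing.

To prove (\ref{step}), let $\Gamma=G/H_{j+1}$ and let $z$ be the image of $c_j$ in $\Gamma$.
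The subgroup $Z=\langle z\rangle$ is central and infinite, and $\Gamma/Z=G/H_j$. For
$|\theta|\le\pi$, let $\mathcal H_\theta$ be the Hilbert space of functions
$f:\Gamma\to\mathbb C$ such that
$$f(xz)=e^{\ii\theta}f(x)\ \mbox{ for all }x,\qquad
\|f\|^2=\sum_{xZ\in\Gamma/Z}|f(x)|^2<\infty .$$
Right translation, $\rho_\theta(g)f(x)=f(xg)$, is a unitary representation of $G$ on
$\mathcal H_\theta$. Lemma \ref{lem-gap} applies to it when $\theta\ne0$. Set
$$f_{n,\theta}(x)=\sum_{p\in\mathbb Z}e^{-\ii p\theta}\,\mu_{j+1}^{(n)}(xz^p).$$
Since $|f_{n,\theta}(x)|\le\mu_j^{(n)}(xZ)$, we have $f_{n,\theta}\in\mathcal H_\theta$ and
$\|f_{n,\theta}\|^2\le U_j(n)$. Since $\mu$ is symmetric and $z$ is central,
$f_{n+1,\theta}=P_{\rho_\theta}f_{n,\theta}$. Parseval's identity on each coset of $Z$ now
yields
\begin{align*}
U_{j+1}(2n)&=\frac1{2\pi}\int_{-\pi}^\pi\|P_{\rho_\theta}^nf_{n,\theta}\|^2\,d\theta\\
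&\le\frac{U_j(n)}{2\pi}\int_{\mathbb R}\exp\big(-2\epsilon n|\theta|^{1/v_j}\big)\,d\theta
\le Cn^{-v_j}U_j(n).\qedhere
\end{align*}
\end{proof}

\section{Random walk lower bound}

The lower bound comes from a test function built from $|\cdot|_r$. Hypothesis (\ref{hyp}) enters
only in the following estimate for one step of the walk.

\subsection{The size of one step}

\begin{lem}\label{lem-step}
Assume {\em (\ref{hyp})}. Then, for all $r\ge1$,
$$\sum_{g\in G}\mu(g)\min\{1,|g|_r^2\}\le C/r.$$
\end{lem}
\begin{proof}
We bound $\sum_p\nu_{\alpha_i}(p)\min\{1,|s_i^p|_r^2\}$ for each $i$, starting from
$|s_i^p|_r\le|p|r^{-w_i}$. For $\beta\in(0,2)$, splitting the sum at $|p|=r^{1/\beta}$ gives
\begin{equation}\label{trunc}
\sum_{p\in\mathbb Z}(1+|p|)^{-1-\beta}\min\{1,p^2r^{-2/\beta}\}\le C_\beta/r.
\end{equation}
This settles the case $\alpha_i<2$. If $\alpha_i>2$, then $w_i=1/2$ and $\nu_{\alpha_i}$ has
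finite second moment, so the bound is immediate.

Let $\alpha_i=2$. Fix $\beta\in(0,2)$ larger than all the entries of $a$ that are less than $2$.
By (\ref{hyp}), there are integers $b,K\ge1$ such that $s_i^b$ is a product of at most $K$ letters,
each of cost at most $r^{-1/\beta}$. Division of $|p|$ by $b$ gives
$|s_i^p|_r\le br^{-1/2}+K|p|r^{-1/\beta}$. Hence
$$\min\{1,|s_i^p|_r^2\}\le2b^2/r+2K^2\min\{1,p^2r^{-2/\beta}\}.$$
Since $\nu_2(p)\le(1+|p|)^{-1-\beta}$, (\ref{trunc}) applies again.
\end{proof}

\subsection{The test function}

\begin{theo}\label{th-low}
Assume {\em (\ref{hyp})}. Then $\mu^{(n)}(e)\ge C^{-1}n^{-D}$ for all $n\ge1$.
\end{theo}
\begin{proof}
Let $\rho$ be the right regular representation on $\ell^2(G)$, so that $P_\rho f=f*\mu$. For
$r\ge1$, set
$$\psi(x)=\max\{0,\;m+1-|x|_r\}.$$
This function is supported in $B=B_1(m+1)$, is bounded by $m+1$, and is at least $1$ on $B_1(m)$.
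The difference $|\psi(xg)-\psi(x)|$ is at most $(m+1)\min\{1,|g|_r\}$, and it vanishes unless
$x\in B\cup Bg^{-1}$. By Theorem \ref{th-vol} and Lemma \ref{lem-step}, there is $A\ge1$,
independent of $r$, such that
$$\|\psi\|_2^2\ge r^D,\qquad\|\psi\|_1\le Ar^D,\qquad\mathcal E_\rho(\psi)\le Ar^{D-1}.$$
On $[-1,1]$ we have $\lambda^{2n}\ge1-2n(1-\lambda)$, by convexity. Using (\ref{basic}), the
triangle inequality in $\ell^2(G)$ and the spectral theorem, we get
$$\|\psi\|_1^2\,\mu^{(2n)}(e)\ge\|\psi*\mu^{(n)}\|_2^2
=\langle P_\rho^{2n}\psi,\psi\rangle\ge\|\psi\|_2^2-2n\,\mathcal E_\rho(\psi).$$
For $r=4An$, the right-hand side is at least $r^D/2$. Thus
$\mu^{(2n)}(e)\ge(2A^2)^{-1}(4An)^{-D}$. Odd times follow from
$\mu^{(2n+1)}(e)\ge\mu(e)\mu^{(2n)}(e)$.
\end{proof}

If $G_a$ has finite index, every element of $G$ has a positive power in $G_a$, so (\ref{hyp}) holds.
Theorems \ref{th-up} and \ref{th-low} therefore give Theorem \ref{th-main}.

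\section{Proofs regarding commutators}\label{sec-proofs}

It remains to prove Lemmas \ref{lem-subst} and \ref{lem-collect}. Both arguments use only
(\ref{closed}) and Lemma \ref{lem-series}.

\subsection{Proof of Lemma \ref{lem-subst}}

We use induction on the length of $c$. For a letter, the two sides are equal. Let $c=[c',c'']$,
where $c',c''$ have weights $u',u''$, and compute in $G/G_{>u'+u''}$. In this quotient $c$ is
central. Also, $G_{>u'}$ commutes with $G_{\ge u''}$, and $G_{\ge u'}$ commutes with $G_{>u''}$,
because their generators do.

Put $N'=N(c',q)$, $N''=N(c'',q)$, $x=(c')^{N'}$ and $y=(c'')^{N''}$. By induction, $c'(q)=h'x$ and
$c''(q)=h''y$ with $h'\in G_{>u'}$ and $h''\in G_{>u''}$. As $h'$ commutes with $h''y$, and $h''$
commutes with $x$,
$$c(q)=[h'x,h''y]=[x,h''y]=[x,y].$$
Finally, $(c'')^{-1}c'c''=c'c$ with $c$ central, so $y^{-1}xy=x\,c^{N'N''}$. That is,
$[x,y]=c^{N(c,q)}$. \qed

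\subsection{Proof of Lemma \ref{lem-collect}}

Put $\epsilon=r^{-v_j}$. Let $x=c_j^{\pm1}$, and let $y$ be a symbol of index greater than $j$. Then
$x^{-1}yx=y\,[y,x]$. By (\ref{closed}), $[y,x]$ is either $e$ or a symbol of index greater than $j$
whose cost is $\epsilon$ times that of $y$. Applying this to each symbol of a cheapest word gives
\begin{equation}\label{conj}
\forall\,h\in H_{j+1},\qquad |x^{-1}hx|_{j+1,r}\le(1+\epsilon)\,|h|_{j+1,r}.
\end{equation}

Now take a cheapest word for $g$ and single out its symbols $x_1,\dots,x_M$ of index $j$. This gives
$$g=h_0x_1h_1\cdots x_Mh_M,\qquad h_i\in H_{j+1},\qquad
M\epsilon+\sum_{i=0}^M|h_i|_{j+1,r}\le L.$$
Set $y_i=x_{i+1}\cdots x_M$, with $y_M=e$. Then $g=y_0h$, where
$$h=(y_0^{-1}h_0y_0)(y_1^{-1}h_1y_1)\cdots(y_M^{-1}h_My_M)\in H_{j+1}.$$
Here $y_0=c_j^p$ with $|p|\le M\le L/\epsilon$. By (\ref{conj}),
$$|h|_{j+1,r}\le(1+\epsilon)^M\sum_{i=0}^M|h_i|_{j+1,r}\le L\exp(L),$$
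as required. \qed

\end{document}
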